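# On the Capacity of 4 User Linear Computation Broadcast

Claude

*Autonomous unpublished manuscript*

## Abstract

In linear computation broadcast (LCBC), a server that holds $d$ dimensional data over $\mathbb F_q$ sends one message, from which each of $K$ users must compute a linear function with the help of linear side-information. Yao and Jafar found the capacity for $K=3$. We study $K=4$, where the signal spaces decompose into infinitely many kinds of blocks. First, we find the exact linear capacity in all cases, as the value of a finite linear program. Second, we prove that this is also the capacity over all codes, for arbitrary side-information, whenever the blocks come from an explicit infinite list. The list covers every $3$ user instance, and neither another non-regular block nor the family of four lines in a plane can be added to it. Third, for all instances and all codes, we prove non-constructively that for each $q$ and $\varepsilon$ a polynomial time algorithm finds the optimal broadcast cost within $\varepsilon d$. We do not find the exact capacity in the remaining cases. We show that doing so would determine the growth rate of Kakeya sets in $\mathbb F_3^n$.

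## 1 Introduction

When many devices compute on the same data, the results of earlier computations serve as side-information for later ones. Computation broadcast, introduced by Sun and Jafar [1], asks how much communication this saves. In its linear version every demand and all side-information are linear functions of the data. The least number of broadcast symbols per computation is denoted $\Delta^*$, and the capacity is $C=1/\Delta^*$.

The case of $2$ users was solved in [1]. Yao and Jafar [2] solved all cases with $3$ users. They decomposed the three signal spaces, expressed $\Delta^*$ as a linear program, and showed that vector linear codes are optimal. They named $K=4$ as the next step. For more users, capacity results are known for generic symmetric instances over large fields [3], and Ma and Tuninetti [4] gave an achievable scheme without a matching converse. The special case of index coding with three decoders is due to Unal and Wagner [5].

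Four subspaces are much richer than three. Their indecomposable configurations, classified by Gelfand and Ponomarev [7], have unbounded dimension and may depend on a parameter, the cross-ratio. Sun [6] recently showed that the cross-ratio affects the capacity of a multiple access computation problem.

Theorem 1 gives the optimal cost of linear codes for every $4$ user instance. Theorem 2 extends the capacity theorem of [2] to a class of $4$ user instances with blocks of unbounded dimension. Its proof is the main work of the paper: from the mutual informations of an arbitrary code we build a linear code that is at least as good. Theorems 3 and 4 describe the remaining instances. Their capacity can be approximated, but its exact value contains an open problem of additive combinatorics.

## 2 Notation

We write $\mathbb F=\mathbb F_q$, of characteristic $p$. The indices $k,l$ denote users in $\{1,2,3,4\}$. Entropies are in $q$-ary units, and $x^+=\max\{x,0\}$. The dimensions of $\operatorname{Hom}$ and $\operatorname{Ext}$ are written $\hom$ and $\operatorname{ext}$.

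## 3 Problem Statement

### 3.1 Coding Schemes and Capacity

Let $E=\mathbb F^d$ be the space of linear forms in the data. User $k$ knows the forms in a subspace $V_k'$. Its *signal space* $U_k\supseteq V_k'$ is spanned by its side-information and its demand. For a batch $X$ of $L$ data vectors and a subspace $Z\subseteq E$, let $X_Z$ denote the values of the forms in $Z$.

A coding scheme is a map $X\mapsto S\in\mathbb F^N$ such that $(S,X_{V_k'})$ determines $X_{U_k}$, for all $X$ and $k$. The infimum of $N/L$ over all schemes is $\Delta^*$. The infimum over $\mathbb F$-linear schemes is $\Delta_{\rm lin}$. A linear encoder is a subspace $\mathcal S\subseteq E^L$, and it is valid exactly when $U_k^L\subseteq\mathcal S+(V_k')^L$ for all $k$.

### 3.2 Residual Demands

For a subspace $W\subseteq U_k$, the demand that remains once $W$ is known is
$$g_k(W)=\dim U_k-\dim(W+V_k').$$

*Padding* an instance means adding new data coordinates and, for each $k$, adding the same space of forms in them to both $U_k$ and $V_k'$. It changes neither $\Delta^*$ nor $\Delta_{\rm lin}$, since the new coordinates can be ignored or set to zero.

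## 4 Preliminary Step: Subspace Decomposition

A *quadruple* $B=(B_0;B_1,\dots,B_4)$ is a vector space with four subspaces. We write $b_i=\dim B_i$. A morphism is a linear map that takes each $k$th subspace into the $k$th subspace. A *block* is an indecomposable quadruple. The quadruple of an instance is $P=(E;U_1,\dots,U_4)$. Put
$$\partial(B)=2b_0-\sum_{k}b_k,\qquad \langle B,Z\rangle=\sum_{i=0}^4b_iz_i-z_0\sum_{k}b_k,\qquad \delta=(2;1,1,1,1).$$

For a set $J$ of users, $[J]$ is the block with $B_0=\mathbb F$ and with $B_k\ne0$ exactly for $k\in J$. The *triangle* $T_l$ consists of three distinct lines in a plane, with zero $l$th subspace. The block $Q$ consists of four lines in general position in $\mathbb F^3$.

A *string* for the pairing $\{12,34\}$ has a basis of *positions* $e_0,\dots,e_{n-1}$ whose types alternate between $12$ and $34$. Let $\theta e_i=e_{i-1}$ and $\theta e_0=0$. The subspaces are
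$$B_1=\operatorname{span}(12\text{-positions}),\quad B_2=(1+\theta)B_1,\quad B_3=\operatorname{span}(34\text{-positions}),\quad B_4=(1+\theta)B_3.$$
Position $e_i$ has *height* $i$ and *depth* $n-1-i$. We call $e_0$ the bottom and $e_{n-1}$ the top. Type-preserving maps that commute with $\theta$ are morphisms. Strings for the other two pairings are obtained by relabeling the users.

For a monic polynomial $f$ of degree $n$ with companion matrix $C_f$, let
$$R(f)=\big(\mathbb F^n\oplus\mathbb F^n;\ \mathbb F^n\oplus0,\ 0\oplus\mathbb F^n,\ \{(x,x)\},\ \{(x,C_fx)\}\big).$$

The next lemma collects classical facts [7–10]. Here $\operatorname{Ext}$ is taken among representations of the four subspace quiver.

**Lemma 1 (4-space decomposition).** *Every quadruple is a direct sum of blocks, unique up to isomorphism. The blocks fall into three classes.*

- *Preprojective ($\partial>0$). There is one block for each of $(2n+1;n,n,n,n)$, $(2n+1;n+1,n,n,n)$ and $(2n+2;n,n+1,n+1,n+1)$, $n\ge0$, and for their permutations.*
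- *Regular ($\partial=0$). These form tubes. There is a tube of strings for each pairing, a string being determined by its length and bottom type. There is a tube $\{R(f^j):j\ge1\}$ for each monic irreducible $f\ne t,t-1$.*
- *Preinjective ($\partial<0$). There is one block for each of $(2n+1;n+1,n+1,n+1,n+1)$, $(2n+1;n,n+1,n+1,n+1)$ and $(2n+2;n+2,n+1,n+1,n+1)$, $n\ge0$, and for their permutations.*

*A quadruple belongs to a class if all its blocks do. The following properties hold.*

*(P1) $\hom(B,Z)-\operatorname{ext}(B,Z)=\langle B,Z\rangle$. An injection $B'\to B$ induces a surjection $\operatorname{Ext}(B,Z)\to\operatorname{Ext}(B',Z)$.*

*(P2) If $B$ is in an earlier class than $Z$, then $\operatorname{Hom}(Z,B)=0=\operatorname{Ext}(B,Z)$. There are no nonzero morphisms between different tubes.*

*(P3) If $B,Z$ are preprojective blocks with $\operatorname{Hom}(B,Z)\ne0$, or preinjective blocks with $\operatorname{Ext}(B,Z)\ne0$, then $b_0\le2z_0$.*

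*(P4) Morphisms between regular quadruples have regular kernels and images. The regular subquadruples of a regular block form a chain, with factors $[ij]$ or $R(f)$.*

*(P5) A non-regular block is defined over $\mathbb F_p$, has only scalar endomorphisms, and has no self-extensions. Preprojective quadruples are closed under subobjects and extensions. The middle term of a non-split extension has a smaller endomorphism space than the direct sum of its ends.*

*(P6) (Auslander–Reiten duality.) For each preprojective block $Y$ with $\partial=1$ there is another such block $Y^\dagger$ with $\operatorname{ext}(G,Y)=\hom(Y^\dagger,G)$ and $\hom(G,Y)=\operatorname{ext}(Y^\dagger,G)$ for all $G$.*

*(P7) In the standard normal form of a block, each $B_k$ is spanned by at most one arbitrary vector together with vectors supported on $w$ consecutive basis elements. Here $w$ is an absolute constant.*

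For a subspace $W\subseteq U_k$ and any quadruple $B$, define
$$W(B)=\{b\in B_k:\ f(b)\in W\text{ for all }f\in\operatorname{Hom}(B,P)\},\qquad \rho_W(B)=b_k-\dim W(B).$$
Both are additive over direct sums.

Call $W$ *invariant* if every endomorphism of $P$ preserves it. An invariant $W$ is the direct sum of its intersections with the blocks of $P$, and $W(B)=W\cap B_0$ for each such block. For any $W$, the subspace $W(P)\subseteq W$ is invariant and defines the same $\rho$.

## 5 Results

### 5.1 The Linear Capacity of the 4 User LCBC

Let $\mathcal B$ consist of all blocks with $b_0\le2d^2+2$, leaving out each $R(f^j)$ whose tube does not occur in $P$. Add one block $R_*=R(f_*)$, with $f_*$ irreducible of degree $d^2+1$. Then $|\mathcal B|=O(d^3)$.

**Theorem 1.** *For every $4$ user LCBC, $\Delta_{\rm lin}=F^*$, where*
$$F^*=\min_{\lambda\ge0}\ \sum_{B\in\mathcal B}\lambda_Bb_0\quad\text{such that}\quad\sum_{B\in\mathcal B}\lambda_B\,\rho_W(B)\ge g_k(W)\quad\text{for all }k,\ W\subseteq U_k.\tag{1}$$

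*Remark 5.1.* In the language of [2], a block $B$ spends $b_0$ stones, and $\rho_W(B)$ counts the birds it can hit for User $k$ outside $W$. Only invariant $W$ need be checked. The program is finite, so $\Delta_{\rm lin}$ is rational and computable. Viewing the instance over a subfield gives the best cost of codes that are linear over that subfield.

*Remark 5.2.* Always $\frac34F^*\le\Delta^*\le F^*$. Indeed, if one user's demand is removed, then (1) has a solution of cost at most $\Delta^*$ by [2]. One third of the sum of these four solutions is feasible for (1).

### 5.2 When Linear Codes Achieve Capacity

Call a block *plain* if it is a string, or one of $[J]$, $T_l$, $Q$. The non-regular plain blocks are exactly those with $b_k\le1$ for every user $k$.

**Theorem 2.** *If all blocks of $P$ are plain, then $\Delta^*=F^*$ for every choice of side-information $V_k'\subseteq U_k$. In each characteristic, this statement fails over some field if the list of plain blocks is enlarged by any other non-regular block, or by the family $R(t-\lambda)$.*

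The side-information is not required to respect the decomposition of $P$.

### 5.3 Arbitrary Codes in the Remaining Cases

**Theorem 3.** *For every $q$ and $\varepsilon>0$ there is a polynomial time algorithm that returns $\Delta^*$ within $\varepsilon d$ for every $4$ user LCBC over $\mathbb F_q$.*

The algorithm computes a bounded number of ranks and consults a finite table. We prove that the table exists, but give no way to compute it. The next result indicates why that may be hard.

For an odd prime $p$, let $K_n$ be the least size of a subset of $\mathbb F_p^n$ that contains a progression $y,y+b,y+2b$ for every $b$. Since $K_n$ is submultiplicative, $\alpha_p=\lim\frac1n\log_pK_n$ exists.

**Theorem 4.** *Let the data be $a,b\in\mathbb F_p^m$. For $k=1,2,3$, let User $k$ want $a+(k-1)b$ and know its first $s$ coordinates. Let User $4$ know $b$ and want $a$. Then $\Delta^*=m$ if $s>\alpha_pm$, and $\Delta^*>m$ if $s<\alpha_pm$.*

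*Remark 5.3.* Only the block $(2;1,1,1,2)$ occurs in these instances. For $p=3$ the sets in question are Kakeya sets. The bounds $3^{6/11}\le3^{\alpha_3}\le3/2^{2/3}$ follow from [15] and [14]. To our knowledge the value of $\alpha_3$ is open.

### 5.4 Structure of Proofs

Sections 7.1 and 8 prove Theorem 1. Section 7.2 gives a converse for arbitrary codes, and Section 9 matches it when the blocks are plain. The second sentence of Theorem 2 is proved in Example 2 and Appendix A. Appendices B and C prove Theorems 3 and 4.

## 6 Toy Examples

**Example 1 (Plain blocks).** If $U_4=0$, then the blocks of $P$ are of the form $[J]$ or $T_4$. Hence Theorem 2 covers all instances of [2]. The variables $\lambda_{123},\lambda_{ij},\lambda$ used there are the weights of $[123]$, $[ij]$ and $T_4$.

Signal spaces spanned by the forms $x_i$, $x_i+y_{i-1}$, $y_i$ and $x_i+y_i$, for $1\le i\le n$ and $y_0=0$, form a string of length $2n$. Theorem 2 applies to any direct sum of these and other plain blocks.

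**Example 2 (8 birds, 5 stones).** Let the data be $(x,y,x',y')$, and let $\lambda\ne\mu$ lie outside $\{0,1\}$. Writing side-information $\to$ demand, take
$$x'\to x,\qquad y'\to y,\qquad x+y\to x'+y',\qquad x+\lambda y\to x'+\mu y'.$$
Here $P=R(t-\lambda)\oplus R(t-\mu)$. The block $(5;2,2,2,2)$ gives a scheme with $L=2$. It sends
$$S_1=x_1+x_1',\quad S_2=y_1+y_1',\quad S_3=x_2+x_2',\quad S_4=\lambda y_2+\mu y_2',$$
$$S_5=\tfrac{\lambda}{1-\lambda}(x_1+y_1+x_2+y_2)+\tfrac{\mu}{1-\mu}(x_1'+y_1'+x_2'+y_2').$$
User $3$ decodes from $S_1+S_2$ and $S_5$. User $4$ decodes from $S_3+S_4$ and $S_1-S_4+S_5$.

No linear scheme is better. By Section 7.1 we need only consider blocks of subquadruples of $P^L$. A regular one costs $2$ and serves two demands. A preprojective one has $\hom(B,R)=\partial(B)$ for both blocks $R$ of $P$. It therefore serves $\rho\le\min\{\sum_kb_k,4\partial(B)\}$ demands, at cost $b_0=\frac12(\sum_kb_k+\partial(B))\ge\frac58\rho$. Thus $F^*=5/2$.

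If $\mu=\lambda^p$, however, the two symbols $x^p+x'$ and $y^p+y'$ satisfy all users, so $\Delta^*<F^*$. The Frobenius map is used in a similar way in [6], and coding over a subfield appears in [3].

## 7 Proof of Converse

### 7.1 Linear Codes

Given a valid $\mathcal S\subseteq E^L$, let $M_0=\mathcal S$ and $M_k=\mathcal S\cap U_k^L$. Then $M_k+(V_k')^L=U_k^L$. The $L$ coordinate projections are morphisms $M\to P$, so $W(M)\subseteq W^L$. Hence
$$\rho_W(M)\ge L\,g_k(W)\qquad\text{for all }k,\ W\subseteq U_k.\tag{2}$$
The multiplicities of the blocks of $M$, divided by $L$, satisfy the constraints of (1) at cost at most $N/L$, except that blocks outside $\mathcal B$ may occur. Section 8.2 removes them.

### 7.2 Arbitrary Codes

A *profile* is a nondecreasing function $D$ on the subspaces of $E$ with $D(0)=0$ and
$$D(Z+Z')+D(Z\cap Z')\ge D(Z)+D(Z').\tag{3}$$

Take any scheme, let $X$ be uniform, and put $D(Z)=I(S;X_Z)/L$. This is a profile by functional submodularity [11], as used in [2]; see also [12]. Clearly $D(E)\le N/L$. Decodability gives $H(X_{U_k}\mid X_W,S)\le H(X_{V_k'}\mid X_W)$, which says that
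$$D(U_k)-D(W)\ge g_k(W)\qquad\text{for all }k,\ W\subseteq U_k.\tag{4}$$
Thus $\Delta^*\ge D^*$, where $D^*$ is the least value of $D(E)$ over profiles that satisfy (4). This is a finite linear program, so it has a rational optimum.

## 8 Proof of Achievability

### 8.1 Construction of the Broadcast Scheme

The following lemma is related to the description of non-commutative rank in [13]. We give a direct counting proof.

**Lemma 2.** *If a quadruple $M$ satisfies (2), then $\Delta_{\rm lin}\le\dim M_0/L$.*

*Proof.* Choose $f=(f_1,\dots,f_L)\in\operatorname{Hom}(M,P^L)$ uniformly. Let $\Lambda_k$ be the space of functionals on $U_k^L$ that vanish on $f(M_k)+(V_k')^L$.

Fix a functional $\varphi=(\varphi_1,\dots,\varphi_L)$ that vanishes on $(V_k')^L$, and let $W=\bigcap_i\ker\varphi_i$. The restriction of $\sum_i\varphi_if_i$ to $M_k$ is uniform on a space of functionals whose common kernel is $W(M)$. So
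$$\Pr(\varphi\in\Lambda_k)=q^{-\rho_W(M)}\le q^{-Lg_k(W)}.$$
At most $q^{Lg_k(W)}$ functionals give the same $W$, and there are at most $q^{d^2}$ subspaces $W$. Hence $\mathbb E\sum_k|\Lambda_k|\le4q^{d^2}$, and some $f$ has $\dim\Lambda_k\le d^2+2$ for all $k$.

Send $f(M_0)$, and $\dim\Lambda_k$ further symbols for each user. This uses at most $\dim M_0+4(d^2+2)$ symbols. Now replace $(M,L)$ by $(M^n,nL)$ and let $n\to\infty$. $\square$

Applying the lemma to a rational optimum of (1) gives $\Delta_{\rm lin}\le F^*$.

### 8.2 Reduction to Finitely Many Blocks

Fix $W\subsetneq U_k$ and a basis $\varphi_1,\dots,\varphi_s$ of its annihilator. Let $Y=P^s$. Obtain $Y'$ from $Y$ by replacing $Y_k$ with the kernel of $\varphi=\sum_i\varphi_i$. The map $f\mapsto\varphi f|_{B_k}$ on $\operatorname{Hom}(B,Y)$ has rank $\rho_W(B)$ and kernel $\operatorname{Hom}(B,Y')$. Therefore
$$\rho_W(B)=\hom(B,Y)-\hom(B,Y').\tag{5}$$

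Each $Z\in\{Y,Y'\}$ has $z_0\le d^2$. Let $Z_{\rm reg}$ and $Z_{\rm inj}$ be its regular and preinjective parts. Put $\gamma(Z)=\langle\delta,Z_{\rm inj}\rangle$ and $\gamma_W=\gamma(Y)-\gamma(Y')$. For regular $B$, (P1) and (P2) give
$$\hom(B,Z)=\langle B,Z_{\rm inj}\rangle+\hom(B,Z_{\rm reg}).\tag{6}$$
The tube of $R_*$ cannot occur in $Z$, so $\rho_W(R_*)=(d^2+1)\gamma_W$.

We claim that for each block $B\notin\mathcal B$ there are $B'\in\mathcal B\cup\{0\}$ and $n$, independent of $k$ and $W$, such that
$$b_0=b_0'+2n,\qquad\rho_W(B)\le\rho_W(B')+n\gamma_W.\tag{7}$$

1. Suppose $B=R(f^j)$ and its tube does not occur in $P$. Take $B'=0$. The last term of (6) vanishes for $Y$ and is nonnegative for $Y'$, which gives (7).
2. Suppose $B$ is any other regular block. By (P4) it has a regular quotient $B'$ with dimension vector smaller by $n\delta$ and with $d^2\le b_0'\le2d^2+2$. Every morphism $B\to Z_{\rm reg}$ has image of dimension at most $d^2$, so it factors through $B'$. Now use (6).
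3. Suppose $B$ is non-regular. Take the block $B'$ with dimension vector smaller by $n\delta$ and with $2d^2<b_0'\le2d^2+2$. By (P1)–(P3), on both $B$ and $B'$ the function $\hom(\cdot,Z)$ equals $\langle\cdot,Z_{\rm reg}\oplus Z_{\rm inj}\rangle$ in the preprojective case and $\langle\cdot,Z_{\rm inj}\rangle$ in the preinjective case. Since $\langle\delta,Z_{\rm reg}\rangle=0$, (7) follows.

So one unit of $B$ can be replaced by one unit of $B'$ and $n/(d^2+1)$ units of $R_*$. With Section 7.1 this gives $\Delta_{\rm lin}\ge F^*$ and proves Theorem 1. $\square$

## 9 Matching Achievability with Converse: $F^*\le D^*$ for Plain Blocks

Assume that all blocks of $P$ are plain. Choose $\ell\ge1$ so that its strings have length at most $\ell$. By padding, assume that every such string and every non-regular plain block occurs in $P$.

**Proposition 1.** *For every integer-valued profile $D$ there are an integer $z\ge1$ and a quadruple $M$ such that $\dim M_0\le zD(E)$, $\dim M_k=zD(U_k)$, and $\dim W(M)\le zD(W)$ for all invariant $W\subseteq U_k$.*

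Apply this to an integer multiple of an optimal profile. By (4), $M$ satisfies (2) with the corresponding $L$. Lemma 2 then gives $\Delta_{\rm lin}\le D^*\le\Delta^*$, which is the first sentence of Theorem 2.

We build $M$ first for the strings, then for the preinjective blocks, and last for the preprojective blocks. In the first two stages we maintain three properties.

- **(M1)** $\dim M_0=D(E)$ and $\dim M_k=D(U_k)$.
- **(M2)** $\dim W(M)\le D(W)$ for all invariant $W\subseteq U_k$.
- **(M3)** $\dim(M_i+M_j+W(M))\le D(U_i+U_j+W)$ for distinct users $i,j,k$ and invariant $W$ with $U_k\cap(U_i+U_j)\subseteq W\subseteq U_k$.

### 9.1 Useful Lemma

**Lemma 3.** *Let $\beta$ be a nonnegative integer vector with $\partial(\beta)>0$ and $\beta_i+\beta_j\le\beta_0$ for all users $i\ne j$. There is a preprojective $G$ with dimension vector $\beta$ and the following property. Let $Y\ne0$ be a sum of strings from different tubes, each with a bottom type that contains $k$. Then the common kernel in $G_k$ of all morphisms $G\to Y$ is zero, or has codimension at least $\langle G,Y\rangle$.*

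*Proof.* If $\beta_1\ge\dots\ge\beta_4$, then as dimension vectors
$$\beta=\beta_4\delta+(\beta_3-\beta_4)T_4+(\beta_2-\beta_3)[2]+(\beta_1-\beta_3)[1]+(\beta_0-\beta_1-\beta_2)[\emptyset].$$
Some preprojective term is present because $\partial(\beta)>0$. By Lemma 1 it can absorb $\beta_4\delta$. So preprojective quadruples with dimension vector $\beta$ exist. Let $G$ be one with the smallest endomorphism space. By (P5), $\operatorname{Ext}(G,G)=0$.

Choose a functional $\varphi$ on $Y_k$ that is nonzero on each bottom position. Obtain $Y'$ by replacing $Y_k$ with $\ker\varphi$. By (P2), $Y'$ has no preinjective summand. It has no regular summand, because the simple regular subquadruples of $Y$ are its bottoms, and none of them lies in $Y'$. Since $\partial(Y')=1$, it is a preprojective block.

A nonzero morphism $(Y')^\dagger\to G$ is injective, because its image has $\partial\ge1$ and its kernel is then preprojective with $\partial\le0$. If such a morphism exists, (P1) gives $\operatorname{Ext}((Y')^\dagger,G)=0$. By (P6), one of $\operatorname{Hom}(G,Y')$ and $\operatorname{Ext}(G,Y')$ therefore vanishes.

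Hence $\hom(G,Y')$ is $0$ or $\langle G,Y\rangle-\beta_k$, while $\hom(G,Y)=\langle G,Y\rangle$. As in (5), the functionals $\varphi f|_{G_k}$ span a space of dimension $\langle G,Y\rangle$ or $\beta_k$. $\square$

### 9.2 One Tube

In Sections 9.2 and 9.3, $P$ consists of strings only. Write $E=A\oplus O$, where $A$ collects the strings for $\{12,34\}$ and $O$ collects the others. With $O_k=U_k\cap O$ we have $O=O_1\oplus O_2=O_3\oplus O_4$. For $b\ge0$ let
$$E^b=\theta^bA\oplus O,\qquad U_k^b=U_k\cap E^b,\qquad\Sigma_{12}^b=U_1^b+U_2^b,\qquad\Sigma_{34}^b=U_3^b+U_4^b.$$
Thus $\Sigma_{12}^b$ is spanned by $O$, the $12$-positions of depth at least $b$, and the $34$-positions of depth at least $b+1$.

For a type $\pi$, let $\bar\pi$ be the other type, and define
$$\kappa_b^\pi=\sum_{k\in\pi}D(U_k^b)-D(\Sigma_\pi^b),\qquad m_0^\pi=D(E)-D(\Sigma_{\bar\pi}^0),\qquad m_{b+1}^{\bar\pi}=m_b^\pi-\kappa_b^\pi+\kappa_{b+1}^\pi.\tag{8}$$

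Since $E^{b+1}=\Sigma_{12}^b\cap\Sigma_{34}^b$, these numbers do not change when the users within a pair are exchanged. So it is enough to treat Users $1$ and $3$. We state each claim for User $1$. Its mirror image under $1\leftrightarrow3$, $2\leftrightarrow4$ is proved simultaneously.

**A monotone quantity.** Call a subspace *closed* if it is spanned by $O$ and a $\theta$-stable set of positions. The function
$$\chi(Z)=D(Z)-D(U_2\cap Z)-D(U_3\cap Z)$$
is nondecreasing on closed subspaces. Indeed, adding one position changes only one of the two intersections, and (3) applies. Also
$$\chi(\Sigma_{12}^b)=D(U_1^b)-D(U_3^{b+1})-\kappa_b^{12}.\tag{9}$$
It follows that
$$m_b^{12}\ge D(U_1^b)-D(U_1^{b+1})\ge0.\tag{10}$$
For $b=0$ this is (3), because $U_1\cap\Sigma_{34}^0=U_1^1$. The inequality $\chi(\Sigma_{12}^b)\ge\chi(\Sigma_{12}^{b+1})$, with (8) and (9), carries (10) at $b$ to its mirror image at $b+1$.

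**Formal strings.** A formal string is an alternating sequence of positions that has a top and may be infinite downward. An infinite string has no bottom, and all its heights are $\infty$.

Let $\mathcal M_\ell$ have $m_\ell^\pi-\kappa_\ell^{\bar\pi}$ infinite strings with top type $\pi$. This number is at least $m_\ell^\pi$, since $E^\ell=O$ gives $\kappa_\ell^{\bar\pi}\le0$.

For $b=\ell-1,\dots,0$, obtain $\mathcal M_b$ from $\mathcal M_{b+1}$ as follows, for both types at once. Put a new $\pi$-position on each of the $m_b^\pi$ longest strings with top type $\bar\pi$. If there are too few such strings, the remaining new positions start new strings. Finite strings in $\mathcal M_0$ then have length at most $\ell$.

Each new $\bar\pi$-position either covers a $\pi$-top or creates a $\bar\pi$-bottom. So (8) gives, by downward induction,
$$\#(\pi\text{-tops of }\mathcal M_b)-\#(\bar\pi\text{-bottoms of }\mathcal M_b)=m_b^\pi-\kappa_b^{\bar\pi}.\tag{11}$$

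**Staircases.** A *staircase* $\Omega$ is a set of pairs (height, depth) that is closed under lowering the height and raising the depth, and that contains some $(\infty,j)$. Let $c=c(\Omega)$ be the least such $j$. Define three objects.

- $W_\pi^b(\Omega)\subseteq A$ is spanned by the $\pi$-positions of height $i$ and depth $b+j$ with $(i,j)\in\Omega$.
- $\operatorname{in}_b(\pi,\Omega)$ counts the $\pi$-positions of $\mathcal M_b$ that have finite height and lie in $\Omega$.
- $\operatorname{out}_b(\pi,\Omega)$ counts the $\pi$-positions of $\mathcal M_b$ that lie outside $\Omega$.

**Lemma 4.** *For $0\le b\le\ell$, every staircase $\Omega$, and $W=W_{12}^b(\Omega)$,*
$$\operatorname{in}_b(12,\Omega)\le D(W),\tag{12}$$
$$\operatorname{out}_b(12,\Omega)\ge\sum_{i=b}^{b+c-1}m_i^{12}+D(U_1^{b+c})-D(W+O_1).\tag{13}$$

*Proof.* If $c=0$, both sides of (13) vanish, so assume $c\ge1$ when proving (13). We use downward induction on $b$.

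For $b=\ell$ there are no finite strings, the two $D$ terms of (13) cancel, and at least $m_{\ell+j}^{12}$ positions of type $12$ have depth $j$. So both claims hold.

Let $b<\ell$. Define the staircases
$$\Omega'=\{(i,j):(i,j+1)\in\Omega\},\qquad\Omega''=\{(i,j):(i+1,j)\in\Omega\}.$$
Then $c(\Omega')=(c-1)^+$ and $c(\Omega'')=c$. Passing to $\mathcal M_b$ keeps heights and raises depths by at most one. So a position of $\mathcal M_{b+1}$ outside $\Omega'$ becomes a position outside $\Omega$.

Let $n$ be the number of $34$-tops of $\mathcal M_{b+1}$ whose height $i$ is infinite or satisfies $(i+1,0)\notin\Omega$. These belong to the longest strings with top type $34$, so they are covered first.

*Case 1: $(0,0)\notin\Omega$ or $m_b^{12}\le n$.* No new $12$-position of finite height lies in $\Omega$, and if $c\ge1$ none at all does. Hence
$$\operatorname{in}_b(12,\Omega)\le\operatorname{in}_{b+1}(12,\Omega'),\qquad\operatorname{out}_b(12,\Omega)\ge m_b^{12}+\operatorname{out}_{b+1}(12,\Omega').$$
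Since $W_{12}^{b+1}(\Omega')\subseteq W$, both claims follow by induction.

*Case 2: $(0,0)\in\Omega$ and $m_b^{12}>n$.* Now
$$\operatorname{in}_b(12,\Omega)\le\operatorname{in}_{b+1}(12,\Omega')+m_b^{12}-n,\qquad\operatorname{out}_b(12,\Omega)\ge\operatorname{out}_{b+1}(12,\Omega')+n.$$
In $\mathcal M_{b+1}$, pair each $12$-position with the position just below it. The upper one lies in $\Omega'$ exactly when the lower one lies in $\Omega''$. The unpaired positions are the $12$-bottoms, which all lie in $\Omega'$, and the $34$-tops. By (11) and (8), the number of $34$-tops minus the number of $12$-bottoms is $m_b^{12}-\kappa_b^{12}$. Therefore
$$\operatorname{in}_b(12,\Omega)\le\operatorname{in}_{b+1}(34,\Omega'')+\kappa_b^{12},\qquad\operatorname{out}_b(12,\Omega)\ge\operatorname{out}_{b+1}(34,\Omega'').\tag{14}$$

Let $Z=W_{34}^{b+1}(\Omega'')$. Then
$$W=\{u\in U_1^b\cap A:\theta u\in Z\}=U_1^b\cap(U_2^b+Z).$$
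Also $U_2^b\cap Z=0$ and $Z\subseteq\Sigma_{12}^b$. Two uses of (3) give $D(W)\ge D(Z)+\kappa_b^{12}$. With (14) and induction, this proves (12).

For (13), induction and then (8) and (9) give
$$\begin{aligned}\operatorname{out}_{b+1}(34,\Omega'')&\ge\sum_{i=b+1}^{b+c}m_i^{34}+D(U_3^{b+c+1})-D(Z+O_3)\\&=\sum_{i=b}^{b+c-1}m_i^{12}+D(U_1^{b+c})-\big[\kappa_b^{12}+\chi(\Sigma_{12}^{b+c})+D(Z+O_3)\big].\end{aligned}$$
It remains to bound the bracket by $D(W+O_1)$. The subspace $\hat Z=W+Z+O$ is closed and lies between $\Sigma_{12}^{b+c}$ and $\Sigma_{12}^b$. Moreover $U_3\cap\hat Z=Z+O_3$ and $U_1^b\cap(U_2^b+\hat Z)=W+O_1$. Two uses of (3) give
$$D(W+O_1)\ge\kappa_b^{12}+D(\hat Z)-D(U_2\cap\hat Z)=\kappa_b^{12}+\chi(\hat Z)+D(Z+O_3).$$
Monotonicity of $\chi$ completes the proof. $\square$

### 9.3 Joining the Three Tubes

Carry out Section 9.2 for each pairing. Let $M^{\rm fin}$ be the direct sum of all the finite strings obtained, and let
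$$\beta=\big(D(E);D(U_1),\dots,D(U_4)\big)-\dim M^{\rm fin}.$$
Applying (12) to the full staircase in each tube, and adding by (3), gives $\beta_k\ge0$.

A finite string for $\{12,34\}$ contributes $b_0-b_3-b_4$ to the left side of (11) with $\pi=12$. Strings for the other pairings have $b_0=b_3+b_4$. Since $m_0^{12}-\kappa_0^{34}=D(E)-D(U_3)-D(U_4)$, we get
$$\langle\beta,[12]\rangle=\beta_0-\beta_3-\beta_4=\#(\text{infinite strings of }\mathcal M_0\text{ with top type }12)\ge0.\tag{15}$$
The same holds for the other five pairs.

If $\partial(\beta)>0$, take $G$ from Lemma 3. Otherwise there are no infinite strings, and we let $G$ be any quadruple with dimension vector $\beta$; the lower bounds needed for $G$ below are then zero. Put $M=M^{\rm fin}\oplus G$. Then (M1) holds.

**Proof of (M2).** Let $W\subsetneq U_1$ be invariant, and consider the pairing $\{12,34\}$. Since $\theta^2$ is an endomorphism, $W\cap A$ is spanned by positions. A position can be mapped by a morphism to any position of the same type with no greater height and no smaller depth. Hence $W\cap A=W_{12}^0(\Omega)$ for a staircase $\Omega$. We choose $\Omega$ so that $c-1$ is the largest depth of a $12$-position outside $W$, with $c=0$ if there is none.

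By (12), (13) and (10),
$$\operatorname{in}_0(12,\Omega)\le D(W\cap A),\qquad\operatorname{out}_0(12,\Omega)\ge D(U_1)-D(W+O_1).\tag{16}$$
Every string $B$ of $M^{\rm fin}$ occurs in $P$. So, in this tube, $W(B)$ is spanned by the $12$-positions in $\Omega$.

If $c\ge1$, take a string of $P$ with a $12$-position outside $W$ at depth $c-1$, and divide by the positions below it. The quotient $Y_A$ is the string of length $c$ with bottom type $12$, and $W$ maps to zero in it. For preprojective $G$, every morphism $G\to Y_A$ lifts to the original string by (P2), and so kills $W(G)$. By (15), $\langle G,Y_A\rangle$ is the number of $12$-positions of infinite strings that lie outside $\Omega$.

Apply Lemma 3 to the sum of these quotients over the three tubes. There are two possibilities.

- $W(G)=0$. Then $\dim W(M)$ is the sum of the three counts $\operatorname{in}_0$. By (16) and (3), this is at most $D(W)$.
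- $\rho_W(M)$ is at least the sum of the three counts $\operatorname{out}_0$. The three spaces $W+O_1$ intersect in $W$. So (16) and (3) give $\rho_W(M)\ge D(U_1)-D(W)$.

Either way (M2) holds.

**Proof of (M3).** Let $U_1\cap(U_3+U_4)\subseteq W\subseteq U_1$. If $W=U_1$, the right side of (M3) is $D(E)$ and there is nothing to prove.

Otherwise $c=1$, $Y_A=[12]$ and $W\supseteq O_1$. Each finite string with a $12$-top outside $\Omega$ adds one to the codimension of $M_3+M_4+W(M)$. Morphisms $G\to[12]$ kill $G_3+G_4+W(G)$, so $G$ adds at least the number in (15). The codimension is thus at least $\operatorname{out}_0(12,\Omega)$. By (13) and (3), this is at least
$$D(E)-D(\Sigma_{34}^0)+D(U_1^1)-D(W)\ge D(E)-D(\Sigma_{34}^0+W).$$

### 9.4 Adding the Preinjective Blocks

Now let $P$ consist of its strings, which form $P^R$, and its blocks $[J]$ with $|J|\ge3$, which span a subspace $I$. Apply Section 9.3 to $P^R$ with the profile $Z\mapsto D(Z+I)-D(I)$, obtaining $M^R$. Let
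$$\tilde M=[1234]^{D(I)}\oplus M^R.$$
Then $\dim\tilde M_0=D(E)$ and $\dim\tilde M_k=D(U_k+I)$.

Let $M_0=\tilde M_0$. Choose $M_k\subseteq\tilde M_k$ of codimension $\sigma_k=D(U_k+I)-D(U_k)$, successively and in general position with respect to the finitely many subspaces used below. This is possible over an extension field of some degree $z$. Viewing the result over $\mathbb F$ multiplies all dimensions by $z$, so we replace $D$ by $zD$. Then (M1) holds.

For (M2), let $W\subseteq U_1$ be invariant. Every functional is a morphism to $[1234]$. So $W=0$ gives $W(M)=0$, and any nonzero $W$ contains the summands $[1234]$.

Let $W\ne0$. Let $J$ consist of $1$ and those $j\ne1$ for which $W$ omits the summands $[\{1,2,3,4\}\setminus j]$. Any functional that vanishes on $B_j$ is a morphism from $B$ to that block. Hence $W(B)\subseteq B_j$ for all $B$ and all $j\in J$. In particular $W\subseteq U_J=\bigcap_{j\in J}U_j$. Since $W$ contains $I\cap U_J$, we have $W=(W+I)\cap U_J$.

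By (3), intersecting a subspace of $U_j+I$ with $U_j$ lowers $D$ by at most $\sigma_j$. Therefore
$$D(W)\ge\Big(D(W+I)-\sum_{j\in J}\sigma_j\Big)^+.\tag{17}$$

Let $W^R$ be the part of $W$ in $P^R$, and let
$$Z=\mathbb F^{D(I)}\oplus\Big(W^R(M^R)\cap\bigcap_{j\in J}M_j^R\Big).$$
Then $\dim Z\le D(W+I)$, and $Z\subseteq\tilde M_j$ for $j\in J$. The projection $M\to M^R$ is a morphism, so $W(M)\subseteq Z\cap\bigcap_{j\in J}M_j$. By general position, this intersection has dimension at most the right side of (17). This proves (M2).

Finally, $M_i+M_j+W(M)$ lies in $\mathbb F^{D(I)}\oplus(M_i^R+M_j^R+W^R(M^R))$, and $I\subseteq U_i+U_j$. So (M3) is inherited from $M^R$.

### 9.5 Adding the Preprojective Blocks

Return to the whole of $P$. Let $P^\circ=(E^\circ;U_k^\circ)$ be the part already treated, and let $t_k=D(U_k^\circ)$. Let $E^\bullet$ be $E^\circ$ together with the summands $T_l$ and $Q$.

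Take the quadruple from Section 9.4 for $P^\circ$, and delete its summands $[\emptyset]$ and $[k]$. Call the rest $M'$, and let $v_i=\dim M_i'$. Then
$$v_0+\sum_k(t_k-v_k)\le D(E^\circ).\tag{18}$$
Any three of the $M_k'$ span $M_0'$, since otherwise a summand $[\emptyset]$ or $[k]$ would split off.

An invariant $W\subseteq U_k$ consists of $W^\circ=W\cap E^\circ$ and the $k$th lines of all preprojective summands of certain kinds. Let $\omega(W)=\dim W^\circ(M')$, computed with respect to $P^\circ$. By (M2),
$$\dim W(M')\le\omega(W)\le D(W^\circ).\tag{19}$$

The kinds that occur in $W$ are restricted as follows. We take $k=1$.

- If $T_2$ occurs, then $W\supseteq U_1\cap(U_3+U_4)$, since each relation $u_1=u_3+u_4$ defines a morphism from $T_2$.
- If two kinds of triangle occur, say $T_2$ and $T_3$, then $W\supseteq U_1^\circ$. This is because each block of $P^\circ$ is spanned by $B_3+B_4$ or by $B_2+B_4$.
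- If $Q$ occurs, then so do its quotients $T_2,T_3,T_4$, and $W\supseteq U_1\cap E^\bullet$.
- If $[1]$ occurs, then $W=U_1$.

For $l\ne k$, let $\mathcal W_{k,l}$ be the set of invariant $W\subseteq U_k$ in which $T_l$ is the only kind that occurs. Its largest member $W_{k,l}$ contains $U_k^\circ$. Define the *slack* of $W_{k,l}$ as $D(W_{k,l})-t_k$, and that of any other member as $D(W)-\omega(W)$. Let $\tau_l\ge0$ be the least slack in $\bigcup_{k\ne l}\mathcal W_{k,l}$. By (3), for every set $\Lambda$ of users other than $k$,
$$t_k+\sum_{l\in\Lambda}\tau_l\le D\Big(U_k^\circ+\sum_{l\in\Lambda}W_{k,l}\Big).\tag{20}$$
Hence the numbers
$$\gamma=\min_k\Big\{D(U_k\cap E^\bullet)-v_k-\sum_{l\ne k}\tau_l\Big\},\qquad\nu_k=D(U_k)-v_k-\sum_{l\ne k}\tau_l-\gamma$$
are nonnegative. Put
$$M=M'\oplus\bigoplus_lT_l^{\tau_l}\oplus Q^\gamma\oplus\bigoplus_k[k]^{\nu_k}.$$

Then $\dim M_k=D(U_k)$. A new summand contributes to $W(M)$ only if its kind occurs in $W$. So $\dim W(M)\le D(W)$ in every case. We use (19) if no kind occurs, the definition of $\tau_l$ if one kind of triangle occurs, (20) if several do, and the definition of $\gamma$ if $W=U_k\cap E^\bullet$.

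It remains to bound $\dim M_0$. By symmetry, assume that $\gamma$ is attained at $k=2$, and that $\tau_2$ is attained at some $W\in\mathcal W_{1,2}$. Substituting for $\gamma$,
$$\begin{aligned}\dim M_0&=v_0+\sum_k\big(D(U_k)-v_k\big)-\sum_l\tau_l-\gamma\\&=v_0+\sum_{j=1,3,4}\big(D(U_j)-v_j\big)-\tau_2+D(U_2)-D(U_2\cap E^\bullet).\end{aligned}$$

Let $Z=U_3^\circ+U_4^\circ+W^\circ$. We claim that
$$v_0-v_1+\big(D(W)-\tau_2\big)+\sum_{j=3,4}(t_j-v_j)\le D(Z).\tag{21}$$
If $W=W_{1,2}$, then $Z=E^\circ$ and (21) follows from (18).

Otherwise $D(W)-\tau_2=\omega(W)$. The space $W^\circ(M')$ contains $M_1'\cap(M_3'+M_4')$, and $M_1'+M_3'+M_4'=M_0'$. So
$$\dim\big(M_3'+M_4'+W^\circ(M')\big)=v_0-v_1+\omega(W).$$
Restoring the deleted summands $[3]$ and $[4]$ and applying (M3) gives (21).

Combining the formula for $\dim M_0$ with (21),
$$\dim M_0\le D(Z)+\sum_{j=3,4}\big[D(U_j)-D(U_j^\circ)\big]+\big[D(U_1)-D(W)\big]+\big[D(U_2)-D(U_2\cap E^\bullet)\big].$$
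Start from $Z$ and add $U_3,U_4,U_1,U_2$ in turn. Their intersections with the preceding sums lie in $U_3^\circ$, $U_4^\circ$, $W$ and $U_2\cap E^\bullet$, respectively. By (3), each addition raises $D$ by at least the corresponding bracket. Hence $\dim M_0\le D(E)$, and Proposition 1 is proved. $\square$

## 10 Conclusion

We have determined the linear capacity of the $4$ user LCBC in all cases, and shown that it equals the capacity when the blocks are plain. In all cases the optimal cost is at least $\frac34F^*$ and can be approximated within $\varepsilon d$. An exact formula for all cases remains open, and in odd characteristic it must determine $\alpha_p$. Theorem 4 does not apply in characteristic $2$. We do not know whether $\mathbb F_2$-linear codes are always optimal there. If they are, Theorem 1 gives the capacity.

## Appendix A: Other Non-Regular Blocks

Let $B'$ be a non-regular block over $\mathbb F_p$, with dimension vector $b$ and $n=b_k\ge2$. Let $q=p^n$, $B=B'\otimes\mathbb F_q$ and $P=B^n$. Choose an $\mathbb F_q$-linear functional $\varphi$ on $B_k$ that maps $B_k'$ bijectively onto $\mathbb F_q$. Let $V_k'=(\ker\varphi)^n$. Each other user $j$ knows $B_j$ in all copies except the first.

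Let $\Psi=\{(y,y^p,\dots,y^{p^{n-1}}):y\in\mathbb F_q\}$, and consider the $\mathbb F_p$-subspace $\mathcal S=B_0'\otimes_{\mathbb F_p}\Psi$ of $E$. The first coordinate maps $\Psi$ onto $\mathbb F_q$, and $\Psi$ spans $\mathbb F_q^n$ over $\mathbb F_q$. Therefore $U_j\subseteq\mathcal S+V_j'$ for all four users. Sending the traces of the forms in an $\mathbb F_p$-basis of $\mathcal S$ uses $nb_0$ symbols of $\mathbb F_p$. So $\Delta^*\le b_0$.

Suppose that $F^*\le b_0$. Then some $M$ satisfies (2) with $\dim M_0\le Lb_0$. Replacing $M$ by its joint image under all morphisms to $P$ does not change any $\rho_W$, so assume $M\subseteq B^r$.

By (2), $\dim M_j\ge Lb_j$ for all users $j$. Since $b_0\le\sum_jb_j$, we get $\hom(B,M)\ge\langle B,M\rangle\ge L\langle B,B\rangle=L$. As $B$ has only scalar endomorphisms, $M$ contains $B\otimes H$ for an $L$ dimensional $H\subseteq\mathbb F_q^r$. The bound on $\dim M_0$ then forces $M\cong B^L$. But now $W=V_k'$ has $\rho_W(M)=L<Ln=Lg_k(W)$, a contradiction. Hence $\Delta^*<F^*$. $\square$

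## Appendix B: Proof of Theorem 3

Regard a batch as a functional $x$ on $E^L$. A *cell* is a set of batches in which agreement on $(V_k')^L$ implies agreement on $U_k^L$, for every $k$. As in index coding [16],
$$\Delta^*=\inf_{L,\ \text{cells }\mathcal C}\Big(d-\tfrac1L\log_q|\mathcal C|\Big).\tag{22}$$
Indeed, the fibers of an encoder are cells. Conversely, products and translates of cells are cells, and $O(L)\,q^{dL}/|\mathcal C|$ random translates of $\mathcal C$ cover all batches.

**Lemma 5.** *Let two instances have the same $P$, and side-information $V_k'$ and $\tilde V_k'$. Let $\eta\ge0$. If $\tilde g_k(W)\le g_k(W)+\eta$ for all invariant $W$, then $\tilde\Delta^*\le\Delta^*+4\eta$.*

*Proof.* Let $\mathcal C$ be a cell of the first instance, and let $\mathcal C_k$ be its set of restrictions to $U_k^L$. Choose $h\in\operatorname{End}(P^L)$ uniformly. Call $u,u'\in\mathcal C_k$ *rivals* if $(u-u')h$ vanishes on $(\tilde V_k')^L$. This is an equivalence relation.

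Let $W$ be the largest invariant subspace on which all components of $u-u'$ vanish. The components of $(u-u')h$ are independent and uniform on the annihilator of $W$. So $u$ and $u'$ are rivals with probability $q^{-L\dim((\tilde V_k'+W)/W)}$.

Since $\mathcal C$ is a cell, at most $q^{L\dim((V_k'+W)/W)}$ elements $u'$ agree with $u$ on $W^L$. Summing over $W$, the expected number of rivals of $u$ is at most $q^{d^2+\eta L}$.

Modulo its radical, $\operatorname{End}(P^L)$ is a product of at most $d$ matrix algebras. So $h$ is invertible with probability at least $4^{-d}$. Hence, for some invertible $h$, half of the $x\in\mathcal C$ have at most $r=8\cdot4^dq^{d^2+\eta L}$ rivals for every user.

Number the members of each rivalry class. Among these $x$, keep those with the most common quadruple of numbers. The batches $xh$ form a cell of the second instance, of size at least $|\mathcal C|/(2r^4)$. Apply (22) with $L\to\infty$. $\square$

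**Cutting large blocks.** The idea of cutting a module into bounded pieces is from [17]. Fix $n$. Put each block with $b_0>n$ in normal form, and cut its basis into intervals of length at most $n$. Keep only those spanning vectors of $B_k$ that lie within one interval. By (P7), each $U_k$ loses at most $(2w+1)d/n$ dimensions. Intersect $V_k'$ with the new $U_k$.

This changes $\Delta^*$ by $O(d/n)$, because the lost demand or side-information can be sent separately. For fixed $q$, decompositions and isomorphisms can be computed in polynomial time [18].

**The table.** All blocks now have dimension at most $n$. Let $P_n$ be the direct sum of the finitely many blocks over $\mathbb F_q$ of dimension at most $n$. Let $W_1,\dots,W_s$ be its invariant subspaces, for all four users. Define $W_j(P)$ by morphisms $P\to P_n$. The *signature* of the instance is
$$\big(g_k(W_j(P))/d\big)_{j\le s}\in[0,1]^s,$$
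where $k$ is the user to which $W_j$ belongs. It is computed by linear algebra.

Suppose two such instances, of dimensions $d$ and $\tilde d$, have signatures that differ by at most $1/n$ in each coordinate. Take $\tilde d$ copies of the first and $d$ copies of the second. Pad both to the same quadruple $\hat P$, containing $P_n$ as a summand. The invariant subspaces of $\hat P$ are exactly the $W_j(\hat P)$, and padding adds nothing to $g_k$. By Lemma 5, the two values of $\Delta^*/d$ differ by at most $4/n$.

Divide $[0,1]^s$ into cubes of side $1/n$. For each cube that contains a signature, store $\Delta^*/d$ for one such instance, rounded to a multiple of $1/n$. Looking up the signature gives $\Delta^*$ within $O(d/n)$, with an absolute constant. Choose $n$ large enough. $\square$

## Appendix C: Proof of Theorem 4

User $4$ alone forces $\Delta^*\ge m$. Write $n=mL$, so that a batch is a pair $(a,b)\in\mathbb F_p^n\times\mathbb F_p^n$.

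Suppose $\Delta^*=m$, and let $\varepsilon>0$. By (22), there are cells of size at least $p^{(1-\varepsilon)n}$ with $L$ arbitrarily large. On such a cell $b$ is injective, and each of $a$, $a+b$, $a+2b$ takes at most $p^{sL}$ values. Some $O(n)p^{\varepsilon n}$ translates of the cell contain every value of $b$. Their progressions give $K_n\le O(n)\,p^{sL+\varepsilon n}$. Hence $\alpha_p\le s/m$.

Conversely, let $s>\alpha_pm$. For large $L$ there is a set of size at most $p^{sL}/6$ that contains a progression with every difference. Fix one progression for each difference. As in the rotation argument of [14], apply a uniformly random element of $\mathrm{GL}_n(\mathbb F_p)$.

Two distinct points then agree on the $sL$ known coordinates with probability at most $p^{-sL}$. So for some choice, at least half of the progressions have no term that agrees on these coordinates with another point of the set. Their pairs $(a,b)$ form a cell of size at least $p^n/2$. By (22), $\Delta^*=m$. $\square$
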